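\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ggo}{\mathfrak g}
\newcommand{\kg}{\mathfrak k}
\newcommand{\ag}{\mathfrak a}
\newcommand{\zg}{\mathfrak z}
\newcommand{\mca}{\mathcal M}
\newcommand{\dca}{\mathcal D}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Prescribing Ricci curvature by completing squares]{Prescribing the
Ricci curvature of naturally reductive metrics by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

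\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Arroyo, Pulemotov and Ziller
for naturally reductive metrics with prescribed Ricci curvature on a compact
simple Lie group. It consists of one algebraic identity and the intermediate
value theorem. The same argument yields uniqueness and an exact criterion for
solvability.
\end{abstract}

\maketitle

\section{Introduction}

Given a symmetric (0,2)-tensor field $T$ on a manifold, one may ask whether
there are a Riemannian metric $g$ and a number $c$ with
\begin{equation}\label{PRC}
\Ric_g=cT.
\end{equation}
For non-degenerate $T$, local solutions exist by a theorem of
DeTurck~\cite{D81}. The unknown factor $c$, which is needed on compact
manifolds, goes back to Hamilton~\cite{H84} and DeTurck~\cite{D85}. The
survey~\cite{BP} describes the history of the subject.

On a compact homogeneous space, Pulemotov~\cite{P16} identified the invariant
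solutions of~\eqref{PRC}, up to scaling, with the critical points of the scalar
curvature $S$ on the hypersurface $\tr_gT=1$. The existence theorems of
Gould--Pulemotov~\cite{GP}, Pulemotov~\cite{P18} and
Pulemotov--Ziller~\cite{PZ} produce a maximum of $S$ in two steps. One first
bounds $S$ outside large compact sets, and then exceeds the bound along a curve
that runs off to infinity.

Arroyo, Pulemotov and Ziller~\cite{APZ} applied this method to metrics on a
compact simple Lie group $G$ that are naturally reductive with respect to
$G\times K$, where $G/K$ is isotropy irreducible. Their main result,
\cite[Theorem~3.3]{APZ}, is an inequality for $T$ under which the maximum
exists, so that~\eqref{PRC} is solvable. By a separate argument they obtained a
necessary condition, and in general there is a gap between the two. Lauret and
Will~\cite{LW} later proved local existence and uniqueness for~\eqref{PRC} near
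every such metric of non-zero scalar curvature.

We reprove the main result of~\cite{APZ} as Theorem~\ref{thm_suf} and
Corollary~\ref{cor_Ric}. The point is that $c\tr_gT-S_g$ equals, up to a
positive factor, an increasing function $F(c)$ plus a sum of squares;
see~\eqref{identity}. Evaluating this identity at the bi-invariant metric shows
that $F$ has a zero. For that value of $c$, the metric at which the squares
vanish is the maximum, and substitution shows that it solves~\eqref{PRC}. We
need no estimate at infinity, no compactness, no test curve and no variational
principle. The only result we import is the formula of D'Atri and
Ziller~\cite{DZ} for the Ricci tensor, which is also the starting point
of~\cite{APZ}. A few more lines close the gap between the two conditions and
prove that the solution is unique up to scaling (Theorem~\ref{thm_nec}). We
finish by recovering by hand a solvability region that was found in~\cite{APZ}
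with computer algebra.

Some of the ingredients have appeared before. For two isotropy summands,
Pulemotov~\cite[Proposition~3.1]{P16} reduced~\eqref{PRC} to a quadratic
equation in~$c$. Closest to our argument is the work of Arroyo, Gould and
Pulemotov~\cite[Theorem~4.1]{AGP}, who solved $\Ric_g=T$ on \emph{non-compact}
simple groups using the square roots that appear in~\eqref{def_F} below. Their
solvability condition is the analogue of $F(1)=0$. They considered
treating~\eqref{PRC} in the same way, but used the variational method instead.
Finally, maximising a quotient, here $S_g/\tr_gT$, through the differences
$S_g-c\tr_gT$ is a standard device in optimisation; see Dinkelbach~\cite{Di}.
To our knowledge, identity~\eqref{identity}, the proof based on it, and
Theorem~\ref{thm_nec} are new.

\section{Preliminaries}

We fix the notation, which agrees with that of~\cite{APZ}, and record the
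curvature of the metrics in question.

\subsection{Naturally reductive metrics}

Let $G$ be a compact simple Lie group and $K$ a closed subgroup, with Lie
algebras $0\ne\kg\subsetneq\ggo$. Write $Q$ for minus the Killing form of
$\ggo$ and $\ag$ for the $Q$-orthogonal complement of~$\kg$. Let
$\kg_1,\ldots,\kg_r$ be the simple ideals of $\kg$, and let $\dca$ be a
decomposition of the centre $\zg(\kg)$ into $Q$-orthogonal lines
$\kg_{r+1},\ldots,\kg_{r+s}$. Throughout, the index $i$ runs from $1$ to $r+s$.
We denote by $\mca_K^\dca$ the set of left-invariant metrics
\begin{equation}\label{metric}
g=\alpha\Big(Q|_\ag+\sum_i x_iQ|_{\kg_i}\Big),\qquad \alpha,x_i>0,
\end{equation}
and by $\mca_K$ the union of these sets over all~$\dca$. As $K$ varies, one
obtains precisely the left-invariant naturally reductive metrics on~$G$;
see~\cite{DZ}.

\subsection{The Ricci curvature}

The Killing form of $\kg_i$ equals $-\kappa_iQ|_{\kg_i}$, where $\kappa_i>0$
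for $i\le r$ and $\kappa_i=0$ for $i>r$. Put
\[
d=\dim\ggo,\qquad n=\dim\ag,\qquad d_i=\dim\kg_i,\qquad b_i=d_i(1-\kappa_i),
\]
and choose a $Q$-orthonormal basis $(v_{ij})_j$ of~$\kg_i$. The skew-symmetric
operator $\ad v_{ij}$ preserves $\kg$ and~$\ag$. Its squared Hilbert--Schmidt
norm is $1$ on $\ggo$ and $\kappa_i$ on $\kg$, so
\begin{equation}\label{b}
\sum_j\big\|\ad v_{ij}|_\ag\big\|^2=b_i.
\end{equation}
In particular $b_i>0$, that is, $\kappa_i<1$. Otherwise $\kg_i$ would commute
with $\ag$ and be a proper ideal of~$\ggo$.

The following formulas are from~\cite[Section~5]{DZ}.

\begin{proposition}[D'Atri--Ziller]\label{prop_DZ}
For the metric~\eqref{metric}, the spaces $\ag,\kg_1,\ldots,\kg_{r+s}$ are
mutually orthogonal with respect to $\Ric_g$, and
\begin{align}
4\Ric_g|_{\kg_i}&=\big(\kappa_i+(1-\kappa_i)x_i^2\big)Q|_{\kg_i},
\label{Ric_k}\\
4\Ric_g(X,X)&=Q(X,X)-2\sum_i(x_i-1)\sum_jQ([v_{ij},X],[v_{ij},X]),
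\quad X\in\ag.\label{Ric_a}
\end{align}
\end{proposition}

By~\eqref{b}, the trace of~\eqref{Ric_a} is
\begin{equation}\label{tr_a}
4\tr_Q\Ric_g|_\ag=n-2\sum_ib_i(x_i-1).
\end{equation}
Adding the traces of~\eqref{Ric_k}, each divided by $x_i$, gives the scalar
curvature:
\begin{equation}\label{scal}
4\alpha S_g=n+\sum_i\Big(2b_i-b_ix_i+\frac{d_i\kappa_i}{x_i}\Big).
\end{equation}
For the bi-invariant metric $Q$, this reads $4S_Q=d$.

\section{The prescribed Ricci curvature problem}

Fix a metric
\[
T=T_\ag Q|_\ag+\sum_iT_iQ|_{\kg_i}\in\mca_K^\dca,
\]
and let $\mca_{K,T}^\dca$ be the set of $g\in\mca_K^\dca$ with $\tr_gT=1$. Let
$m$ be an index at which $\kappa_i/T_i$ is largest, so that $m\le r$ unless
$\kg$ is abelian. We write $c_0=\kappa_m/(4T_m)$.

\subsection{Completing the squares}

For $c\ge c_0$, define
\begin{equation}\label{def_F}
y_i(c)=\sqrt{\frac{4cT_i-\kappa_i}{1-\kappa_i}},\qquad
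F(c)=n(4cT_\ag-1)+2\sum_ib_i\big(y_i(c)-1\big).
\end{equation}
The function $F$ is continuous and strictly increasing, and it tends to
infinity with~$c$. Also, $y_m(c_0)=0$, while every $y_i(c)$ is positive
for~$c>c_0$.

Let $g$ be any metric of the form~\eqref{metric}. Since
$\alpha\tr_gT=nT_\ag+\sum_id_iT_i/x_i$ and $d_i(4cT_i-\kappa_i)=b_iy_i(c)^2$,
formula~\eqref{scal} gives
\begin{equation}\label{identity}
\begin{split}
4\alpha\,(c\tr_gT-S_g)
&=n(4cT_\ag-1)+\sum_ib_i\Big(x_i+\frac{y_i(c)^2}{x_i}-2\Big)\\
&=F(c)+\sum_i\frac{b_i}{x_i}\big(x_i-y_i(c)\big)^2.
\end{split}
\end{equation}

\subsection{The sufficient condition}

The next statement is~\cite[Theorem~3.3]{APZ}, with uniqueness added and
without the assumption that $\Ad(K)|_\ag$ is irreducible.

\begin{theorem}\label{thm_suf}
If
\begin{equation}\label{hyp}
\frac{\kappa_m\tr_QT}{T_m}<d+d_m-\kappa_md_m,
\end{equation}
then $S$ has a global maximum on $\mca_{K,T}^\dca$, attained at exactly one
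metric~$g_{\max}$.
\end{theorem}

\begin{proof}
Put $g=Q$ and $c=c_0$ in~\eqref{identity}, and discard all the squares except
the $m$th. Since $y_m(c_0)=0$, we obtain
\[
F(c_0)+b_m\le4c_0\tr_QT-d<b_m,
\]
where the second inequality is~\eqref{hyp}. Thus $F(c_0)<0$.

It follows that $F(c)=0$ for some $c>c_0$. For this $c$,
identity~\eqref{identity} says that $S_g\le c$ for every
$g\in\mca_{K,T}^\dca$, with equality if and only if $x_i=y_i(c)$ for all~$i$.
Exactly one metric in $\mca_{K,T}^\dca$ has these $x_i$, because the $y_i(c)$
are positive and the constraint $\tr_gT=1$ determines~$\alpha$.
\end{proof}

\begin{corollary}\label{cor_Ric}
If, in addition, $\Ad(K)|_\ag$ is irreducible and $T$ is $\Ad(K)$-invariant,
then $\Ric_{g_{\max}}=cT$ with $c=S_{g_{\max}}>0$.
\end{corollary}

\begin{proof}
We have $c>c_0\ge0$ and $x_i=y_i(c)$. By~\eqref{Ric_k}, the two tensors agree
on each~$\kg_i$. By~\eqref{tr_a} and $F(c)=0$, they have the same trace
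on~$\ag$. Now $y_i(c)$ depends on $i$ only through $(T_i,\kappa_i)$. Hence
$g_{\max}$ is a multiple of $Q$ on each joint eigenspace of $T|_\kg$ and the
Killing form of $\kg$, and so it is $\Ad(K)$-invariant. By irreducibility,
$\Ric_{g_{\max}}|_\ag$ is a multiple of $Q|_\ag$, and therefore
equals~$cT|_\ag$.
\end{proof}

\begin{remark}
The invariance of $T$ is automatic when $K$ is connected, and it is part of
the definition of $\mca_K$ in the introduction of~\cite{APZ}. We state it
explicitly because it cannot be omitted for disconnected~$K$; see
Example~\ref{ex_inv}.
\end{remark}

\begin{remark}
Both proofs remain valid if $T_\ag=0$. Moreover, $g_{\max}$ maximises $S$ among
all $g\in\mca_K$ with $\tr_gT=1$, diagonal with respect to $\dca$ or not.
Indeed, let $A$ and $B$ be the positive $Q$-symmetric operators on $\zg(\kg)$
such that $A$ represents $g/\alpha$ and $B^2$ represents~$4cT$.
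Then~\eqref{identity} holds with the squares for $i>r$ replaced by
$\tr\big((A-B)A^{-1}(A-B)\big)\ge0$.
\end{remark}

\subsection{The necessary condition}

We used~\eqref{hyp} only to show that $F(c_0)<0$. This weaker inequality is the
exact condition for solvability.

\begin{theorem}\label{thm_nec}
Suppose $\Ad(K)|_\ag$ is irreducible and $T$ is $\Ad(K)$-invariant. The
following are equivalent.
\begin{enumerate}
\item $F(c_0)<0$, that is,
\begin{equation}\label{sharp}
\frac{n\kappa_mT_\ag}{T_m}
+2\sum_id_i\sqrt{(1-\kappa_i)\Big(\frac{\kappa_mT_i}{T_m}-\kappa_i\Big)}
<n+2\sum_id_i(1-\kappa_i).
\end{equation}
\item $S$ has a global maximum on $\mca_{K,T}^\dca$.
\item Equation~\eqref{PRC} holds for some $g\in\mca_K$ and $c\in\mathbb R$.
\end{enumerate}
In this case, $c$ is the unique zero of $F$, and $g$ is a multiple of the
maximum point.
\end{theorem}

\begin{proof}
We showed above that (1) implies (2) and~(3).

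If $F(c_0)\ge0$, then~\eqref{identity} gives $S_g<c_0$ on $\mca_{K,T}^\dca$,
since $x_m\ne0=y_m(c_0)$. However, the scale-invariant quotient $S_g/\tr_gT$
tends to $c_0$ as $x_m\to0$ with the other $x_i$ fixed, by~\eqref{scal}. The
supremum is therefore not attained, so (2) implies~(1).

Assume~(3). By Proposition~\ref{prop_DZ}, the operator representing $g/\alpha$
on $\zg(\kg)$ is the positive square root of the one representing~$4cT$. Hence
$g\in\mca_K^\dca$. Now~\eqref{Ric_k} yields $c>c_0$ and $x_i=y_i(c)$,
and~\eqref{tr_a} yields $F(c)=0$. As $F$ is strictly increasing, this
proves~(1) and the last assertion.
\end{proof}

Discarding the square roots in~\eqref{sharp} gives the necessary condition
of~\cite[Theorem~3.6]{APZ}. When $K$ is simple, there is only one square root
and it vanishes, so we also recover~\cite[Proposition~4.1]{APZ}.

\section{Examples}

We first revisit the pair $G=\SO(6)$, $K=\SO(3)\times\SO(3)$ studied
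in~\cite[Section~5]{APZ}. Here
\[
r=2,\qquad s=0,\qquad n=9,\qquad d_1=d_2=3,\qquad\kappa_1=\kappa_2=\tfrac14.
\]
By scaling and symmetry, we may take $T_\ag=1$ and $T_1\le T_2$.

\begin{example}
Condition~\eqref{sharp} becomes $\sqrt{(T_2-T_1)/(3T_1)}<4-1/(2T_1)$.
Thus~\eqref{PRC} is solvable in $\mca_K$ if and only if
\[
T_1>\frac18\qquad\text{and}\qquad T_2<\frac{196T_1^2-48T_1+3}{4T_1}.
\]
The second bound is the one obtained in~\cite{APZ} by cylindrical algebraic
decomposition.
\end{example}

\begin{example}
For $T_1=T_2=\frac2{15}$, it was observed in~\cite[Example~5.4]{APZ} that $S$
has a global maximum although~\eqref{hyp} fails. We can now locate it. With
$y=y_1(c)=y_2(c)$, the equation $F(c)=0$ reads $4c=2-y$, and the definition of
$y$ then gives $45y^2+8y=1$. Consequently,
\[
x_1=x_2=\frac{\sqrt{61}-4}{45},\qquad S_{g_{\max}}=c=\frac{94-\sqrt{61}}{180}.
\]
\end{example}

Our last example explains the invariance assumption in Corollary~\ref{cor_Ric}.

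\begin{example}\label{ex_inv}
Let $G=\Sp(3)$, and let $K$ be generated by the diagonal subgroup $\Sp(1)^3$
and the permutation matrices. The off-diagonal entries split $\ag$ into three
inequivalent irreducible $\Sp(1)^3$-modules~$\ag_{jk}$. Since $K$ permutes them
transitively, $\Ad(K)|_\ag$ is irreducible. By~\eqref{Ric_a},
\[
4\Ric_g|_{\ag_{jk}}=\big(1-a(x_j+x_k-2)\big)Q|_{\ag_{jk}}
\]
with $a>0$ independent of $j$ and~$k$. For $g,T\in\mca_K$,
equation~\eqref{PRC} therefore forces $x_1=x_2=x_3$, and then $T_1=T_2=T_3$
by~\eqref{Ric_k}. So a solution can exist only for $\Ad(K)$-invariant $T$,
whereas~\eqref{hyp} holds for every $T\in\mca_K$ near~$Q$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGP} R.\,M.~Arroyo, M.\,D.~Gould, A.~Pulemotov, \emph{The prescribed
Ricci curvature problem for naturally reductive metrics on non-compact simple
Lie groups}, arXiv:2006.15765.

\bibitem{APZ} R.\,M.~Arroyo, A.~Pulemotov, W.~Ziller, \emph{The prescribed
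Ricci curvature problem for naturally reductive metrics on compact Lie groups},
arXiv:2001.09441.

\bibitem{BP} T.~Buttsworth, A.~Pulemotov, \emph{The prescribed Ricci curvature
problem for homogeneous metrics}, arXiv:1911.08214.

\bibitem{DZ} J.\,E.~D'Atri, W.~Ziller, \emph{Naturally reductive metrics and
Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. 18 (1979),
no.~215.

\bibitem{D81} D.\,M.~DeTurck, \emph{Existence of metrics with prescribed Ricci
curvature: local theory}, Invent. Math. 65 (1981), 179--207.

\bibitem{D85} D.\,M.~DeTurck, \emph{Prescribing positive Ricci curvature on
compact manifolds}, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 357--369.

\bibitem{Di} W.~Dinkelbach, \emph{On nonlinear fractional programming},
Management Sci. 13 (1967), 492--498.

\bibitem{GP} M.\,D.~Gould, A.~Pulemotov, \emph{The prescribed Ricci curvature
problem on homogeneous spaces with intermediate subgroups}, arXiv:1710.03024.

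\bibitem{H84} R.\,S.~Hamilton, \emph{The Ricci curvature equation}, in: Seminar
on nonlinear partial differential equations (S.-S.~Chern, ed.), Springer, New
York, 1984, 47--72.

\bibitem{LW} J.~Lauret, C.\,E.~Will, \emph{Prescribing Ricci curvature on
homogeneous spaces}, arXiv:2010.03643.

\bibitem{P16} A.~Pulemotov, \emph{Metrics with prescribed Ricci curvature on
homogeneous spaces}, arXiv:1504.01498.

\bibitem{P18} A.~Pulemotov, \emph{Maxima of curvature functionals and the
prescribed Ricci curvature problem on homogeneous spaces}, arXiv:1808.10798.

\bibitem{PZ} A.~Pulemotov, W.~Ziller, \emph{On the variational properties of
the prescribed Ricci curvature functional}, arXiv:2110.14129.

\end{thebibliography}

\end{document}
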